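\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath,amsthm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Generalized Thue--Morse numbers are never badly approximable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f_d(x)=\prod_{t\ge0}(1-x^{-d^t})$. Badziahin and Zorin asked for which
integers $a,d\ge2$ the number $f_d(a)$ is badly approximable. We prove that it
never is: it always has infinitely many rational approximations with error
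$O(q^{-2}(\log\log q)^{-2})$. For the difficult values $d=2,3$ this follows from
a theorem on the convergents of $x^{-1}f_d(x^{d-1})$: for every prime $p\ge5$,
the zeros of their denominators are dense in $1+p\ZZ_p$.
\end{abstract}

\section{Introduction}

For an integer $d\ge2$ consider the \emph{generalized Thue--Morse function}
$$
f_d(x):=\prod_{t=0}^\infty(1-x^{-d^t})\in\QQ((x^{-1})).
$$
A real number $\xi$ is \emph{badly approximable} if $q^2|\xi-r/q|$ is bounded
away from zero for $r/q\in\QQ$. In~\cite{BZ2} Badziahin and Zorin posed the
problem of deciding, for all integers $a,d\ge2$, whether $f_d(a)$ has this
property. They noted that for $d\ge4$ the partial products give a negative
answer. For $d=2,3$ the irrationality exponent of $f_d(a)$ is two
\cite{Bu,BHWY}, so the question is more delicate.

The number $f_2(2)$ was treated in~\cite{BZ1}. That paper and~\cite{BZ2} give
sufficient conditions for $f_2(a)$ and $f_3(a)$ not to be badly approximable.
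They require a prime $p$, subject to two conditions of Wieferich type, and a
functional convergent whose denominator has a suitably placed $p$-adic zero.
Such convergents were found by computer. This covered various residue classes
for $d=2$, all $a<100$ for $d=2$, and eighteen classes modulo $49$ for $d=3$. The
later papers~\cite{Ba,BZ3} concern irrationality exponents and measures. Here we
solve the problem completely, allowing negative $a$ as well.

\begin{theorem}\label{th1}
Let $d\ge2$ and $a$ be integers with $|a|\ge2$. There is a constant $C=C(a,d)$
such that
\begin{equation}\label{main}
0<\left|f_d(a)-\frac rq\right|<\frac{C}{q^2(\log\log q)^2}
\end{equation}
for infinitely many $r/q\in\QQ$. In particular, $f_d(a)$ is not badly
approximable.
\end{theorem}

The factor $(\log\log q)^2$ is the one obtained in~\cite{BZ1} for $d=2$ under the
conditions just mentioned. We do not reach the factor $\log q$ which holds for
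almost all numbers.

For $d\in\{2,3\}$ put
$$
F(x):=x^{-1}f_d(x^{d-1}),
$$
and let $P_k/Q_k$, $k\ge0$, be the convergents of $F$, with $Q_k$ monic. The next
result shows that the required zeros always exist.

\begin{theorem}\label{th2}
Let $d\in\{2,3\}$ and let $p\ge5$ be prime. Every non-empty open subset of
$1+p\ZZ_p$ contains a zero of some $Q_k$.
\end{theorem}

Even the existence of zeros modulo $p$ is not automatic. For some closely related
products all Hankel determinants are prime to $p$, see~\cite[Theorem~4]{Han}.

In Section~\ref{sec_prep} we generate the ratios $Q_{k\pm1}/Q_k$ by a few simple
operators. Sections~\ref{sec_paths} and~\ref{sec_first} produce one suitable zero,
and Section~\ref{sec_dense} derives density from it. Theorem~\ref{th1} is proved
in Section~\ref{sec_num} by the cancellation argument of~\cite{BZ1}. The counting
in Section~\ref{sec_first} is inspired by Hochman's work on entropy
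growth~\cite{Ho}, and Lemma~\ref{lem_curve} is a variant of the $p$-adic
interpolation of iterates~\cite{Po}. No result of these two papers is used.

\section{Definitions and preparatory results}\label{sec_prep}

Until Section~\ref{sec_num} we fix $d\in\{2,3\}$ and a prime $p\ge5$. Write
$\sigma\phi(x):=\phi(x^d)$ and $A:=x^{d-1}-1$, so that $F=A\,\sigma F$.

A pair of polynomials $(P,Q)$ has \emph{rate} $c$ if $\deg(QF-P)=-\deg Q-c$. The
coprime pairs of positive rate are the convergents, and the rate of a convergent
is the degree of the next partial quotient~\cite{vdP}. The partial quotients of
$f_2$ and $f_3$ have bounded degrees~\cite{BZ1,AMP}. Hence so do those of $F$,
see~\cite[Proposition~1]{BZ2}. For $d=3$ the series $F$ is odd, so $Q_k$ is even
or odd and $P_k$ has the opposite parity.

\begin{lemma}\label{lem_Q}
We have $\deg Q_k=k$, $\deg(Q_kF-P_k)=-k-1$ and $Q_k(1)\ne0$.
\end{lemma}
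\begin{proof}
If $(P,Q)$ has rate $c\ge2$, then $(A\sigma P,\sigma Q)$ has rate $dc-d+1>c$, and
iteration gives unbounded rates. So all positive rates equal one. If $Q_k(1)=0$
then $A\mid\sigma Q_k$, and $(\sigma P_k,\sigma Q_k/A)$ has rate $2d-1>1$.
\end{proof}

Let $\Phi$ be the set of non-zero rational multiples of the functions $Q_l/Q_k$
with $|l-k|=1$. It contains $\phi_0:=Q_1/Q_0$, which is $x+1$ for $d=2$ and $x$
for $d=3$. Define
$$
T\phi:=\frac{\sigma\phi-\phi(1)x^{d-2}}{A},\qquad
S\phi:=x+d-3+\frac{\phi(1)}{T\phi},\qquad
R\phi:=\frac{\sigma\phi}{x^{d-2}T\phi+(d-2)\phi(1)}.
$$
The operator $T$ is linear, and direct computation gives
\begin{equation}\label{ident}
T\phi_0=\phi_0,\qquad T(1/\phi)=-\frac1{\phi(1)R\phi},\qquad
T^jS\phi=\phi_0+\phi(1)\,T^j(1/T\phi)\quad(j\ge1).
\end{equation}

\begin{lemma}\label{lem_Phi}
If $\phi\in\Phi$, then $1/\phi$, $T\phi$, $R\phi$ and $S\phi$ belong to $\Phi$.
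\end{lemma}
\begin{proof}
By Lemma~\ref{lem_Q}, a polynomial $Q\neq0$ of degree at most $n$ with
$\deg(QF-P)\le-n-1$ for some polynomial $P$ is proportional to $Q_n$. Thus
$Q_{dk}=\sigma Q_k$. Let $\phi=Q_{k+e}/Q_k$ with $e=\pm1$. Then
$Q=(\sigma Q_{k+e}-\phi(1)x^{d-2}\sigma Q_k)/A$ is a polynomial of degree $dk+e$.
Since $F=A\sigma F$, the fractional part of $QF$ has degree at most $-dk-e-1$.
Hence $T\phi$ is proportional to $Q_{dk+e}/Q_{dk}$, and $R\phi\in\Phi$
by~\eqref{ident}. For $d=2$ we have $S\phi=R\phi$. For $d=3$ the function
$S\phi=-\phi(1)\,\sigma\phi\,T(1/\phi)/T\phi$ is proportional to
$Q_{3k+2e}/Q_{3k+e}$.
\end{proof}

Put $y:=x-1$ and $\Lambda:=\ZZ_p[[y]]$. We write $v$ for the $p$-adic valuation,
a bar for reduction modulo $p$, and $\ord$ for the order in $y$. On $\Lambda$ and
on $\FF_p[[y]]$, the map $\sigma$ preserves orders, and $T$ lowers every positive
order by exactly one.

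\begin{definition}
A \emph{move} is one of the following operations on power series: inversion,
applied to a unit; $T$; and $S$, applied to a unit $\phi$ such that $T\phi$ is a
unit. Their \emph{lengths} are $0$, $1$ and $1$. A \emph{word} is a composition of
moves. A \emph{step} is $\phi\mapsto T\phi$ or, for a unit $\phi$,
$\phi\mapsto T(1/\phi)$. A \emph{path} is a sequence of steps.
\end{definition}

\begin{lemma}\label{lem_pert}
\begin{enumerate}
\item If a word $U$ of length $n$ applies to $\phi\in\Lambda$, then $U\phi$
modulo $y^k$, $k\ge1$, depends only on $\phi$ modulo $y^{n+k}$. Also
$U(\phi+ph)\equiv U\phi+p\,DU(\bar h)\pmod{p^2}$, where the linear map $DU$
depends only on $\bar\phi$ and takes order $n+k$ to order $k$ for all $k\ge0$.
\item If a path $w$ of length $n$ applies to $\phi$, then for $y^n\mid h$
\begin{equation}\label{moeb}
w(\phi+h)=w\phi+\frac{\lambda\eta}{1+\mu\eta},\qquad \eta=T^nh,
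\end{equation}
where the unit $\lambda$ and the multiple $\mu$ of $y$ do not depend on $h$.
Moreover $w(\phi+h)=M_w(\sigma^n(\phi+h))$ for a fixed non-degenerate M\"obius map
$M_w$ whose coefficients are polynomials of degree less than $d^n$.
\item If $U$ applies to $\phi_0$, then $\overline{U\phi_0}\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two claims follow by induction from the definitions, the equality
$Th=\sigma h/A$ for $y\mid h$, and $1/(\phi+h)-1/\phi=-\phi^{-2}h/(1+h/\phi)$.
For $d=2$, each $\overline{U\phi_0}$ lies in $(x\pm1)\FF_p(x^2)^*$ by induction,
since such a function is not constant and $T$ kills only constants. For $d=3$, a
non-zero rational function $\psi$ has $\sigma\psi\ne\psi(1)x$ and
$x\sigma\psi\ne\psi(1)$, so $T\psi$ and $S\psi$ are non-zero.
\end{proof}

The main part of the paper is the proof of the following statement.

\begin{proposition}\label{prop}
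There is a word $U$ such that $\psi=U\phi_0$ satisfies either $\ord\bar\psi=1$
and $v(\psi(1))=1$, or $\ord\bar\psi=2$.
\end{proposition}

\section{Paths modulo $p$}\label{sec_paths}

In this section and the next we assume that Proposition~\ref{prop} is false.
Since $T$ lowers orders by one, every word $U$ applying to $\phi_0$ then satisfies
\begin{equation}\label{hyp}
\ord\overline{U\phi_0}\le1\qquad\text{and}\qquad v\big((U\phi_0)(1)\big)\ne1.
\end{equation}
Implied constants and $c,c_1,c_2>0$ depend only on $p$ and $d$.

For a unit $\psi$ put $\gamma(\psi):=\psi'(1)/\psi(1)$. Then
\begin{equation}\label{value}
\frac{(T\psi)(1)}{\psi(1)}=2\gamma(\psi)\quad(d=2),\qquad
\frac{(T\psi)(1)}{\psi(1)}=\frac{3\gamma(\psi)-1}2\quad(d=3).
\end{equation}
Call $\psi\in\FF_p[[y]]$ \emph{regular} if it is a unit and, in the case $d=2$,
$\gamma(\psi)\ne0$. From any regular series some step leads to a regular one. For
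$d=3$ this is clear from~\eqref{value}. For $d=2$ both steps lead to units, and
by~\eqref{ident}
\begin{equation}\label{gam}
\gamma(T\psi)-\gamma(T(1/\psi))=2\gamma(\psi).
\end{equation}
Let $\Psi$ be the set of regular series of the form $\overline{U\phi_0}$.

\begin{lemma}\label{lem_branch}
From every $\psi\in\Psi$ at least two paths of length $8$ lead to $\Psi$.
\end{lemma}
\begin{proof}
Both steps apply to $\psi$, so it suffices to reach a regular series from each
result in at most seven steps. For $d=3$ one step is enough, by~\eqref{hyp}.

Let $d=2$. A non-regular unit $\zeta=\overline{U\phi_0}$ is proportional to
$1+\alpha$ with $\ord\alpha=2$, by~\eqref{hyp}. Suppose that no path of length at
most four leads from $\zeta$ to a regular series. The units $T^2(\zeta^{\pm1})$
are then proportional to $1+\alpha_\pm$ with $\ord\alpha_\pm=2$. Their ratio is
proportional to $1+\sigma^2\alpha$, so
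$\alpha_+-\alpha_-\equiv\sigma^2\alpha\pmod{y^4}$. The series $T^2\alpha$ and
$T^2\alpha_\pm$ are constant modulo $y^2$, hence so is $T^2\sigma^2\alpha$. But
$\sigma^2\alpha=\Pi\,T^2\alpha$ with $\Pi=(x-1)(x^2-1)$. Therefore
$T^2\Pi=(1+x+x^2+x^3)(1+x^2+x^4+x^6)$ is constant modulo $y^2$. This is false,
because $\gamma(T^2\Pi)=9/2\ne0$.
\end{proof}

For each $\psi\in\Psi$ choose the lexicographically first two such paths. They
depend only on $\psi$ modulo $y^{10}$. For $8\mid n$, iteration gives $2^{n/8}$
\emph{standard paths} of length $n$. They are indexed by strings of bits and
depend only on $\psi$ modulo $y^{n+2}$.

\begin{lemma}\label{lem_quad}
Let $\alpha\in\FF_p[[y]]$ have degree at most two over $\FF_p(x)$. At most four
paths of a given length lead from $\alpha$ to the same series.
\end{lemma}
\begin{proof}
Put $K_j:=\FF_p(x,\sigma^j\alpha)$. For $j\ge1$ the elements $1,\dots,x^{d-1}$
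are linearly independent over $\sigma K_j$. For $d=3$ this follows by comparing
degrees over $\FF_p(x^3)$. For $d=2$ it holds because $K_j$ has the form
$\FF_p(x,\sqrt{D(x^2)})$ and so does not contain $\sqrt x$.

Let $j\ge2$, let $\zeta_1,\zeta_2$ be reached in $j$ steps, and suppose that
$T(\zeta_1^{e_1})=T(\zeta_2^{e_2})$ with $e_1,e_2=\pm1$. We show that $e_1=e_2$
and $\zeta_1=\zeta_2$. It then follows by induction that a path is determined by
its end and its first two steps. Write $\zeta_r=T\theta_r$ with
$\theta_r\in K_{j-1}$.

If $d=3$, then $\sigma(\zeta_1^{e_1}-\zeta_2^{e_2})\in\FF_px$, so
$\zeta_1^{e_1}=\zeta_2^{e_2}$. If $e_1\ne e_2$, this reads
$(\sigma\theta_1-\theta_1(1)x)(\sigma\theta_2-\theta_2(1)x)=1+x^3\cdot x-2x^2$.
Hence $\theta_1\theta_2=1$ and $\theta_1(1)\theta_2(1)=-2$, which is impossible.

If $d=2$, then $\zeta_1^{e_1}-\zeta_2^{e_2}$ is constant, and
$\zeta_r^{e_r}=(x+e_r)s_r$ with $s_r\in\sigma K_{j-1}$. Hence $s_1=s_2$. If
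$e_1\ne e_2$, then $s_1$ is constant, and one of the $\zeta_r^{-1}$ is a multiple
of $x-1$ instead of a unit.
\end{proof}

\begin{lemma}\label{lem_triple}
There is a power of two $\kappa\ge16$ with the following property. Let $n$ be a
large multiple of $8$. Call $\psi\in\Psi$ \emph{rich} if at least $1/16$ of its
standard paths of length $n$ can be split into triples, each having an integer
$e\in[n/\kappa,d^{3n}]$ such that the differences of the three ends have orders
in $[e,\kappa e/16]$. Then for each $\psi\in\Psi$, either $\psi$ is rich or at
least half of these paths end at rich series.
\end{lemma}
\begin{proof}
Put $E:=d^{3n}$ and $W:=2^{n/8}$. Call a standard path \emph{crowded} if at least
five standard paths share its end modulo $y^E$.

Suppose that at most half of the paths are crowded. Then there are $W/8$ paths
whose ends are distinct modulo $y^E$. Take any $W/16$ of them. At least $W^{1/2}$
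of their ends agree modulo $y^{\lceil cn\rceil}$, where $c=1/(32\log_2p)$. By
always keeping the most popular next coefficient, we find an end from which the
others differ at no fewer than $2cn$ distinct orders in $[cn,E]$. Two consecutive
such orders have bounded ratio, and this gives a triple. Removing triples one by
one shows that $\psi$ is rich.

It remains to show that if $w$ is crowded, then no path from $\zeta=w\psi$ is
crowded. Apply Lemma~\ref{lem_quad} to a polynomial congruent to $\psi$ modulo
$y^n$. It gives $w'$ with $M_{w'}\ne M_w$ and $w'\psi\equiv\zeta\pmod{y^E}$. The
fixed point equation of $M_{w'}M_w^{-1}$ is a non-zero polynomial of degree at
most two, with coefficients of degree at most $2d^n$, whose value at $\zeta$ is
divisible by $y^E$. One of its roots $\alpha$ is congruent to $\zeta$ modulo
$y^{E/3}$. Distinct roots differ at order at most $2d^n$, so
$\alpha\in\FF_p[[y]]$. For paths $w_1,w_2$ of length $n$, the function
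$w_1\alpha-w_2\alpha$ is algebraic of degree at most two and height $O(d^{2n})$.
It is therefore zero or of order $O(d^{2n})<E/3-n$. So
$w_1\zeta\equiv w_2\zeta\pmod{y^E}$ implies $w_1\alpha=w_2\alpha$, and we
conclude by Lemma~\ref{lem_quad}.
\end{proof}

\begin{definition}
A series $\phi\in\Lambda$ is \emph{$n$-flat} if $v((U\phi)(1))\ne1$ for every word
$U$ of length less than $n$ which applies to $\phi$.
\end{definition}

By Lemma~\ref{lem_pert}, this depends only on $\phi$ modulo $(p^2,y^n)$, and the
$n$-flat lifts of a given residue modulo $(p,y^n)$ form a possibly empty affine
space over $\FF_p$. A word of length $l$ takes $n$-flat series to $(n-l)$-flat
ones, and multiplication by $\ZZ_p^*$ preserves flatness. By~\eqref{hyp},
$\phi_0$ is $n$-flat for all $n$.

\begin{lemma}\label{lem_rigid}
Let $\psi$ be regular, $h\in\Lambda$ and $e\ge0$. Suppose that for every
$\nu\in\FF_p$ there is $\psi_\nu\in\Lambda$ with
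$\bar\psi_\nu\equiv\psi+\nu y^e\pmod{y^{e+1}}$ such that $\psi_\nu$ and
$\psi_\nu+ph$ are $(e+1)$-flat. Then $\ord\bar h\ge e-2$.
\end{lemma}
\begin{proof}
We work over $\FF_p[\epsilon]$, $\epsilon^2=0$. Consider families
$\zeta+\nu by^e$ modulo $y^{e+1}$, where $\nu\in\FF_p$ and
$b\in\FF_p[\epsilon]^*$. Call a family \emph{good} if every word of length at most
$e$ takes each member to which it applies to a series whose value at $1$ is a unit
or zero. The family with $\zeta=\psi+\epsilon\bar h$ and $b=1$ is good by
hypothesis.

For $e\ge1$, inversion replaces $b$ by $-b/\zeta(1)^2$, while $T$ lowers $e$ by
one and multiplies $b$ by an element of $\FF_p^*$. A good family with $e=0$ has
$\zeta(1)/b\in\FF_p$. Now take a good family with $e\ge2$ and $\zeta$ a unit. Put
$z_0:=\zeta(1)$, $z_1:=(T\zeta)(1)$ and $\theta:=z_0/b$. We claim that
\begin{equation}\label{star}
z_1\text{ is a unit or zero},\qquad (z_1/z_0)^2\,\theta\in\FF_p.
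\end{equation}
The first assertion holds by definition, so let $z_1$ be a unit. The two words
in $T^{e-1}(1/T\zeta)$ and $T^{e-1}S\zeta=\phi_0+z_0T^{e-1}(1/T\zeta)$ give good
families with $e=0$. Their coefficients are $\FF_p^*$-multiples of $b/z_1^2$ and
$z_0b/z_1^2$. Comparing them, we get $\phi_0(1)z_1^2/(z_0b)\in\FF_p$, as claimed.

Let now $e\ge3$, let $\zeta$ be regular modulo $\epsilon$, and put
$\gamma=\gamma(\zeta)$. We show that $\gamma,\theta\in\FF_p$. If $d=3$,
apply~\eqref{star} to $\zeta$ and $1/\zeta$. Each of $3\gamma\pm1$ is a unit or
zero, and $(3\gamma\pm1)^2\theta\in\FF_p$. This forces $\gamma,\theta\in\FF_p$.
If $d=2$, then $\gamma^2\theta\in\FF_p^*$. For the families coming from
$T(\zeta^{\pm1})$, the value of $\theta$ therefore lies in
$\FF_p^*\gamma\theta=\FF_p^*\gamma^{-1}$. Write
$\gamma\in\FF_p^*(1+\epsilon t)$. By~\eqref{star} both
$\gamma(T(\zeta^{\pm1}))$ lie in $\FF_p(1+\epsilon t/2)$, and~\eqref{gam} gives
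$t=0$. Again $\gamma,\theta\in\FF_p$.

Thus $b\in\FF_p^*$ and $e\ge3$ imply $\bar h(1)=0$. A step to a regular series
then lowers both $e$ and $\ord\bar h$ by one and keeps $b$ in $\FF_p^*$. The lemma
follows by induction.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{sec_first}

Suppose that two paths end at nearly the same series. Exchanging one for the other
then adds a constant to some distant coefficient. If $p^2$ such additions could be
combined modulo $p^2$, we would contradict~\eqref{hyp}. We show that there are
arbitrarily many additions per unit of time, but only boundedly many obstructions
to combining them.

\subsection{Equivalent paths}

Fix a negative power of two $\delta$ with $p^{9\delta}\le2^{1/16}$. Let $i$ be a
large power of two, let $\psi\in\Psi$, and let $m\ge u\ge i+\delta i$. Two
standard paths $w,w'$ of length $i$ from $\psi$ are \emph{$(u,m)$-equivalent} if
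for some $\beta\in\FF_p$
\begin{equation}\label{equiv}
w'\zeta-w\zeta\equiv\beta y^{m-i}\pmod{y^{m-i+1}}\qquad
\text{for all }\zeta\equiv\psi\pmod{y^u}.
\end{equation}
The finer relation with $\beta=0$ divides each class into at most $p$
\emph{parts}. Let $H_{u,m}(w)$ be the Shannon entropy of the proportions of the
parts in the class of $w$. Put
$$
I(\psi,u):=\sum_{m\ge u+\delta i}\EE_w\,H_{u,m}(w),
$$
where $w$ is uniformly distributed. All this depends only on $\psi$ modulo $y^u$.
The sum is finite, since a given pair $w,w'$ has $\beta\ne0$ for at most one $m$.

\begin{lemma}\label{lem_info}
Let $\psi_1,\psi_2,\psi_3\in\Psi$ be congruent modulo $y^{i+2}$ and pairwise
incongruent modulo $y^{\kappa i}$. Then $I(\psi_r,u)\ge c_1i$ for some $r$ and
some multiple $u$ of $\delta i$ with $i<u\le\kappa i$.
\end{lemma}
\begin{proof}
The three series have the same standard paths of length $i$. Write each path in
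the form~\eqref{moeb} with $\phi=\psi_1$. Sort the paths into at most
$p^{9\delta i}$ cells according to $(w\psi_1,\lambda,\mu)$ modulo $y^{3\delta i}$.
Take $w,w'$ in one cell which define different functions of $\eta$. We claim
that~\eqref{equiv} holds with $\beta\ne0$ for some $r$, some $u$ as in the lemma
and some $m\ge u+\delta i$.

The difference of the two functions is $\xi(\eta)/((1+\mu\eta)(1+\mu'\eta))$.
Here $\xi\ne0$ has degree at most two, and its coefficients are divisible by
$y^{3\delta i}$. The three discs $\ord(\zeta-\psi_r)\ge\kappa i$ correspond to
disjoint discs in $\eta$. So one of them contains no root of $\xi$, even over the
algebraic closure. On it $w'\zeta-w\zeta$ has a constant leading term
$\beta y^{m-i}$, with $m-i\ge3\delta i$. If $m\ge\kappa i+\delta i$, take
$u=\kappa i$. Otherwise take $u$ with $\delta i\le m-u<2\delta i$. On the disc
$\ord(\zeta-\psi_r)\ge u$ the difference varies by series of order at least
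$3\delta i+u-i>m-i$. This proves the claim.

Independently for each $(r,u,m)$ and each class, keep one part at random, with
probability proportional to its size. A path \emph{survives} if all parts
containing it are kept. By the claim, survivors in one cell define the same
function of $\eta$. By Lemma~\ref{lem_quad}, applied to a polynomial, there are at
most four of them. So the survival probabilities $\pi(w)$ sum to at most
$4\cdot2^{i/16}$. Jensen's inequality gives
$$
\sum_{r,u}I(\psi_r,u)=\EE_w\log\frac1{\pi(w)}\ge\log\frac{2^{i/8}}{4\cdot2^{i/16}},
$$
and the sum on the left has at most $3\kappa/\delta$ terms.
\end{proof}

\subsection{A random path}

Starting from $\phi_0$, follow the standard path given by independent fair bits.
Let $\phi_t\in\Lambda$ be the series reached at \emph{time} $t$. We say that the
coefficient of $y^j$ in $\phi_t$ has \emph{level} $t+j$.

Fix a large integer $M$ and choose large multiples $n_1<\dots<n_M$ of $8$ as
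follows. The \emph{$k$-th range} consists of the powers of two $i$ with
$n_k/(8\kappa)\le i\le d^{3n_k}$. By finiteness there is $L_k\ge\kappa d^{3n_k}$
such that $H_{u,m}=0$ whenever $i$ is in this range, $u\le\kappa i$ and $m>L_k$.
Take $n_{k+1}$ so large that $\delta i>3L_k$ throughout the next range.

Given a multiple $s_0$ of $8$, a \emph{zone} is an interval $Z=[s,s+\kappa i)$
with $i$ in one of the ranges, $s\ge0$ and $s\equiv s_0\pmod{\kappa i}$. Any two
zones are nested or disjoint. The \emph{block} of $Z$ is $[s,t)$, where $t=s+i$.
We use the following terms.
\begin{itemize}
\item $Z$ is \emph{eligible} if $I(\bar\phi_s,u-s)\ge c_1i$ for some
$u\in\{t+\delta i,t+2\delta i,\dots,s+\kappa i\}$. From now on $u$ is the least
such value.
\item $Z$ is \emph{maximal} if it is eligible and lies in no larger eligible zone
of its range.
\item $Z$ is \emph{ripe at $m$} if it is eligible and $u+\delta i\le m$. This
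depends only on the coefficients of $\bar\phi_s$ below level $m$.
\item $Z$, of the $k$-th range, belongs to $\BB_m$ if it is ripe at $m$, lies in
no larger zone of its range which is ripe at $m$, and $m\le s+L_k$.
\end{itemize}
A maximal zone belongs to $\BB_m$ whenever $u+\delta i\le m\le s+L_k$. By the
choice of the ranges, the blocks of the zones in $\BB_m$ are disjoint. For
$Z\in\BB_m$, the \emph{class} of $Z$ is the $(u-s,m-s)$-equivalence class of the
path taken in its block. Its entropy is denoted by $H(Z,m)$.

\begin{lemma}\label{lem_lower}
For all large $N$ there is $s_0$ such that
\begin{equation}\label{lower}
\EE\sum_{m\le2N}\ \sum_{Z\in\BB_m\ \mathrm{maximal}}H(Z,m)\ge c_2MN.
\end{equation}
\end{lemma}
\begin{proof}
Choose $s_0$ uniformly among the multiples of $8$ modulo the largest length of a
zone. Fix $k$ and a time $\tau\le N$ divisible by $8$, and put $n=n_k$. By
Lemma~\ref{lem_triple}, with probability at least $1/32$ the path of length $n$
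ending at time $\tau'$ belongs to a triple. Here $\tau'=\tau+n$ if
$\bar\phi_\tau$ is rich, and $\tau'=\tau+2n$ otherwise. Condition on this triple,
with parameter $e$, and let $i$ be the power of two in $(e/8,e/4]$.

With probability at least $2/\kappa$, a zone $Z$ of length $\kappa i$ starts at
some $s\in[\tau',\tau'+e/2)$. Continue the three paths up to time $s$ with the
same bits. By~\eqref{moeb}, their ends satisfy the hypothesis of
Lemma~\ref{lem_info}. So $Z$ is eligible for at least one of the three equally
likely paths. Also $0\le s-\tau\le24\kappa i$.

Thus with probability $\gg1$ the time $\tau$ is within $24|Z^*|$ of a maximal zone
$Z^*$ of the $k$-th range. Hence the maximal zones of this range which start
before $3N/2$ have expected total length $\gg N$. The maximality of a zone is
decided by the bits before its start. So each such zone contributes at least
$c_1|Z^*|/\kappa$ to~\eqref{lower} in expectation. Summing over $k$ and fixing a
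suitable $s_0$ completes the proof.
\end{proof}

We fix $N$ and $s_0$ accordingly. It remains to bound the left hand side
of~\eqref{lower} by $O(N)$, with a constant independent of $M$.

\subsection{Exchanging paths}

Let $Z\in\BB_m$, and let the largest part of its class have proportion $1-\pi$.
We say that $(Z,m)$ has \emph{type} $b\ge1$ if $2^{-b}<\pi\le2^{1-b}$. In that
case $H(Z,m)\ll b2^{-b}$. Put $l_b:=\lceil2^{b-b/(2p)}\rceil$. The level $m$ is
\emph{$b$-loaded at time $s$} if at least $(p-1)l_b$ zones of type $b$ in $\BB_m$
have blocks ending by time $s$.

For $Z\in\BB_m$, consider the $(m-s)$-flat series which are congruent to $\phi_s$
modulo $(p,y^{m-s})$. Let $\cF$ be the set of their residues modulo
$(p^2,y^{u-s})$. Let $\cF_\nu\subset\cF$ come from those series which are
$(m-s+1)$-flat and whose coefficient of $y^{m-s}$ is $\nu$ modulo $p$. We say
that $m$ is \emph{free} for $Z$ if $\cF_\nu=\cF$ for all $\nu\in\FF_p$.

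\begin{lemma}\label{lem_free}
The expected number of pairs $(Z,m)$ such that $m\le2N$, $Z\in\BB_m$, and $m$ is
$b$-loaded at time $s$ but not free for $Z$, is $O(2^{b/2}N)$.
\end{lemma}
\begin{proof}
Fix $m$. Replace the bits in the block of a zone of $\BB_m$ by those of another
path in its class. At all times outside the interior of the block, this does not
change the coefficients modulo $p$ below level $m$. So it does not affect the
ripeness at $m$ of zones starting at such times. A zone starting in the interior
of the block is contained in the block. Either it has the same range and lies in a
ripe zone, or it has a lower range and is too far from $m$. In both cases it has
no influence on $\BB_m$. Hence $\BB_m$ and all the classes are unchanged.

Condition on the set of outcomes obtained from one outcome by such replacements.
The paths in the blocks are then independent and uniform in their classes. For
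$Z\in\BB_m$, the sets $\cF$ and $\cF_\nu$ are fixed. By~\eqref{moeb}
and~\eqref{equiv}, the coefficient of $\bar\phi_s$ at level $m$ is a constant plus
a linear combination, with fixed non-zero coefficients, of the values $\beta$ of
the earlier blocks.

Suppose that $m$ is $b$-loaded at time $s$, and form $p-1$ groups of $l_b$
summands of type $b$. For each summand, the mean of a non-trivial character of
$\FF_p$ has modulus at most $1-c2^{-b}$. As $l_b\le2^b$, the sum of a group
therefore takes two different values with probability $\gg l_b2^{-b}$ each. By the
Cauchy--Davenport theorem, the coefficient at level $m$ takes every value with
probability $\gg(l_b2^{-b})^{p-1}\ge2^{-b/2}$.

Call $(Z,m)$ a \emph{drop} if $\cF_\nu\ne\cF$ for the actual value $\nu$ of this
coefficient. It now suffices to show that there are at most $2N$ drops with
$m\le2N$. Let $J(s,m)$ be the set of $j\in[s,m)$ such that $\phi_s+ph$ is
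$(m-s)$-flat for some $h$ with $\ord\bar h=j-s$. For a fixed $j$, the condition
$j\in J(s,m)$ becomes stronger as $m$ grows. By Lemma~\ref{lem_pert} it becomes
weaker as $s\le j$ grows. The dimensions of $\cF$ and of the actual $\cF_\nu$ are
the numbers of elements of $J(s,m)$ and $J(s,m+1)$ below $u$. So to each drop we
can assign an element $j<u$ of $J(s,m)\setminus J(s,m+1)$.

No $j$ is assigned twice. For one zone this is clear. Suppose that $j$ is assigned
to $(Z,m)$ and to $(Z',m')$, where $Z'\subsetneq Z$ starts at $s'$. Then
$j\in J(s',m)$, so $m'\ge m$. If $Z'$ has the same range as $Z$, this contradicts
$Z'\in\BB_{m'}$, because $Z$ is ripe at $m'$. If $Z'$ has a lower range $k'$, it
contradicts $m'\le j+L_{k'}<u+\delta i\le m$.
\end{proof}

\begin{lemma}\label{lem_cube}
Let $m'<m$. There are fewer than $p^2$ zones $Z\in\BB_m\cap\BB_{m'}$ such that
$H(Z,m)>0$ and $m'$ is free for $Z$.
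\end{lemma}
\begin{proof}
We work modulo $p^2$. Take such a zone. Let $w$ be the path in its block, and let
$w'$ lie in another part of its class at level $m$. If
$\zeta\equiv\phi_s\pmod{y^{u-s}}$, then $w\zeta=\phi_t+h$ with $y^{u-t}\mid h$,
and every such $h$ occurs. By~\eqref{moeb},
$$
w'\zeta=w'\phi_s+\frac{\lambda h}{1+\mu h},\qquad y\mid\mu .
$$
Taking $h=\pm y^{u-t}$ in~\eqref{equiv} gives $\bar\lambda\equiv1\pmod{y^{m-u+1}}$.
Put $B:=w'\phi_s/\lambda(1)-\phi_t$, so that $\ord\bar B=m-t$. Let $l\le m$ and
$\ord\bar h\ge l-t$. Then $h$ lies in the ideal $(py^{u-t},y^{l-t})$, while
$\lambda/\lambda(1)-1$ lies in $(py,y^{m-u+1})$. Consequently
\begin{equation}\label{transl}
w'\zeta/\lambda(1)\equiv\phi_t+h+B\pmod{(p^2,y^{l-t+1})}.
\end{equation}

Since $m'$ is free, there are $(m'-s+1)$-flat series
$\zeta_\nu\equiv\phi_s\pmod{y^{u-s}}$ whose reductions agree with $\bar\phi_s$
below level $m'$ and take all values at level $m'$. By~\eqref{transl} with $l=m'$,
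both $w\zeta_\nu$ and $w\zeta_\nu+B$ are $(m'-t+1)$-flat. Lemma~\ref{lem_rigid}
shows that $B$ vanishes modulo $p^2$ below level $m'-2$.

Now suppose that there are $p^2$ such zones. Their blocks are disjoint, and all of
them have $u\le m'-2$. Consider perturbations of the random path which vanish
modulo $p^2$ below level $m'-2$ and modulo $p$ below level $m$. Up to level $m$
inclusive, \eqref{moeb} shows that they are transported linearly along the path.
By~\eqref{transl} with $l=m$, using $w'/\lambda(1)$ instead of $w$ in a block adds
the corresponding $B$, which is a perturbation of the same kind. Make this
exchange in any subset of the blocks. After the last block, apply $T$ until time
$m$. The value at $1$ of the result is congruent modulo $p^2$ to $z$ plus the
corresponding subset sum of $z_1,\dots,z_{p^2}$, where $z$ is fixed and the $z_r$
are fixed units. The subset sums of $p^2$ units cover $\ZZ/p^2\ZZ$. So one of the
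values has valuation one, contrary to~\eqref{hyp}.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop}]
Fix $b$. We count the pairs $(Z,m)$ of type $b$ which occur in~\eqref{lower}. For
at most $(p-1)l_b$ zones per level, $m$ is not $b$-loaded at time $s$. For the
other pairs, let $m'$ be the largest level below $m$ which is $b$-loaded at time
$s$. There are three cases.
\begin{enumerate}
\item There is no such level, or $m'<u+\delta i$. This happens at most once for
each zone, so $O(N)$ times.
\item $m'\ge u+\delta i$, so that $Z\in\BB_{m'}$, and $m'$ is not free for $Z$.
The pair $(Z,m')$ determines $m$. By Lemma~\ref{lem_free} the expected number of
such pairs is $O(2^{b/2}N)$.
\item $m'\ge u+\delta i$ and $m'$ is free for $Z$. The set of $b$-loaded levels up
to $2N$ grows with time. Inserting one element creates at most two new pairs of
neighbours. So there are $O(N)$ possible pairs $(m',m)$, and by
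Lemma~\ref{lem_cube} each arises fewer than $p^2$ times.
\end{enumerate}
Therefore the left hand side of~\eqref{lower} is
$$
\ll N\sum_{b\ge1}b2^{-b}\big(l_b+2^{b/2}\big)\ll N.
$$
For large $M$ this contradicts Lemma~\ref{lem_lower}.
\end{proof}

\section{Density of the zeros}\label{sec_dense}

We now drop the assumption~\eqref{hyp}. Let $\cH$ be the $p$-adic closure of the
set of $h\in p\Lambda$ with $\phi_0+h\in\Phi$. It contains $0$ and is stable under
$T$. The maps used below are built from linear maps, products and inverses of
units, so they have Taylor expansions with integral coefficients.

\begin{definition}
A \emph{curve of scale $s\ge1$} is a map $h\colon\ZZ_p\to\cH$ with $h(0)=0$ and
$$
h(n)-h(n')\equiv(n-n')p^s\chi\pmod{(n-n')p^{s+1}},
$$
where $\chi\in\Lambda$ is such that the series $T^j\bar\chi$, $j\ge0$, are linearly
independent.
\end{definition}

If $h$ is a curve, then so is $T^jh$. Let $\ell\ne0$ be a linear form in finitely
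many coefficients of a series over $\FF_p$. It can be written as
$\ell(\eta)=\sum a_k(T^k\eta)(1)$. Therefore
\begin{equation}\label{nonv}
\ell(T^j\bar\chi)\ne0\quad\text{for some }j\ge1,
\end{equation}
since otherwise $\sum a_kT^{k+1}\bar\chi=0$. We will also use that a map
$\ZZ_p\to\ZZ_p$ which multiplies all distances by $p^{-s}$ is onto a coset of
$p^s\ZZ_p$.

Put $\omega_0:=A/x^{d-2}$, so that $(T\omega_0)(1)=d$. If $\psi(1)=0$, then
$R\psi=\omega_0$. If $\psi\in\Lambda$ and $\ord\bar\psi=1$, then $T\psi$ is a unit,
$R\psi\in\Lambda$ and $\overline{R\psi}=\omega_0$.

\begin{lemma}\label{lem_curve}
If $\ord\overline{U\phi_0}=1$, there is a curve of scale $s=v((U\phi_0)(1))$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_Q}, $s$ is finite. Put $g(h):=U(\phi_0+h)(1)$, and let $\ell\neq0$
be the differential of $g$ modulo $p$. Over $\FF_p$, the function
$T^j(1/T\omega_0)$ has poles at the primitive roots of unity of order $d^{j+1}$,
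but not at those of order a higher power of $d$. So these functions are linearly
independent. By~\eqref{nonv}, $\ell$ does not vanish on one of them, with $j\ge1$.
For $b=1,2$ define $E_b\colon\cH\to\cH$ by
$$
E_b(h):=T^jSR^bU(\phi_0+h)-\phi_0.
$$
By~\eqref{ident}, $E_b(h)=g(h)\chi_b(h)$ with
$\chi_b(h)\equiv d^{1-b}\chi\pmod p$. Here $\chi$ is a fixed multiple of
$T^j(1/T\omega_0)$ by an element of $\ZZ_p^*$.

On the residues $tp^s\chi$ modulo $p^{s+1}$, the map $E_b$ acts as
$t\mapsto d^{1-b}(t_0+\ell(\bar\chi)t)$, where $t_0=g(0)/p^s$ is a unit. These two
affine bijections of $\FF_p$ have no common fixed point. So the group which they
generate contains all translations. Hence some composition $E$ of $E_1$ and $E_2$
acts as $t\mapsto t+1$. Its differential modulo $p$, at any point, is
$\eta\mapsto L(\eta)\chi$. Here $L\colon\Lambda\to\ZZ_p$ is a linear form lifting
$\ell/\ell(\bar\chi)$, with $L(\chi)=1$.

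Put $h_n:=E^n(0)$. We claim that for each $q=p^k$ and $n\ge0$
\begin{equation}\label{lte}
h_{n+q}-h_n\equiv qp^s\chi\pmod{qp^{s+1}}.
\end{equation}
In view of the differential of $E$, it suffices to treat $n=0$. The case $q=1$ is
clear. Assume~\eqref{lte} for $q$ and put $z_t:=h_{tq}$, so that
$z_t\equiv tqp^s\chi\pmod{qp^{s+1}}$. Expanding $E^q$ at $0$ to the second order
gives
$$
L(z_{t+1})-L(z_t)\equiv L(z_1)+\alpha t+\beta t^2\pmod{qp^{s+2}},
$$
where $\alpha$ and $\beta$ are divisible by $qp^{s+1}$. Since $p\ge5$, summation
over $0\le t<p$ gives $L(z_p)\equiv qp^{s+1}\pmod{qp^{s+2}}$. As $z_p$ is a scalar
multiple of a series congruent to $\chi$, this proves~\eqref{lte} for $pq$. Hence
$n\mapsto h_n$ extends by continuity to a curve of scale $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Fix $x_0\in1+p\ZZ_p$. We must approximate $x_0$ by zeros of elements of $\Phi$.
By Proposition~\ref{prop} there is a word $U$ with $\ord\overline{U\phi_0}=1$.
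So curves exist. Let $h$ be one of minimal scale $s$.

Suppose first that $s=1$. By~\eqref{nonv}, for some $j$ the map
$n\mapsto U(\phi_0+T^jh(n))(x_0)$ multiplies distances by $p^{-1}$, so it is onto
$p\ZZ_p$. Thus a limit of elements of $\Phi$ vanishes at $x_0$, and its reduction
has order one. Hensel's lemma gives the required zeros.

Now let $s\ge2$. By Proposition~\ref{prop} and Lemma~\ref{lem_curve}, there is a
word $V$ with $\ord\overline{V\phi_0}=2$. For $\eta\in\cH$ put
$$
\psi:=V(\phi_0+\eta),\qquad g_0:=\psi(1),\qquad g_1:=(T\psi)(1),\qquad
\omega:=RT\psi .
$$
By Lemma~\ref{lem_pert}, the differentials $\ell_0,\ell_1$ of $g_0,g_1$ modulo $p$
are linearly independent. By Lemma~\ref{lem_curve} and minimality,
$s\le v(g_1(0))<\infty$. When $\psi\in\Phi$, we have $g_0g_1\ne0$,
and~\eqref{ident} gives
\begin{equation}\label{TS}
TS\psi=\phi_0-\frac{g_0}{g_1\omega}\in\Phi .
\end{equation}

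We claim that, after replacing $h$ by some $T^jh$, there is a point $n_0$ of the
curve at which exactly one of $g_0,g_1$ vanishes, and the differential of that
function is non-zero on $\bar\chi$. If $v(g_0(0))<v(g_1(0))$, arrange
by~\eqref{nonv} that $\ell_1(\bar\chi)\ne0$. Then $g_1$ vanishes at a point $n_0$
with $v(n_0p^s)=v(g_1(0))$, and $g_0$ does not vanish there. Otherwise put
$\rho:=g_0(0)/g_1(0)\in\ZZ_p$ and arrange that
$(\ell_0-\bar\rho\ell_1)(\bar\chi)\ne0$. Then $g_0-\rho g_1$ vanishes only at
$n=0$, so $g_0$ and $g_1$ have no common zero on the curve. One of them has a
non-zero differential on $\bar\chi$. It maps the curve onto $p^s\ZZ_p$, so it has a
zero. The claim follows.

Let $g$ be the function which vanishes at $n_0$, and let $g^*$ be the other one.
Let $b\ge1$ be the valuation of $g^*$ at $n_0$, and put $s':=\max(s-b,1)<s$.
Restrict the curve to $n=n_0+p^{s'+b-s}\nu$ with $\nu\in\ZZ_p$, and put
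$\tau:=g/g^*$. Then $\tau(0)=0$ and, for a fixed unit $\varepsilon$,
\begin{equation}\label{tau}
\tau(\nu)-\tau(\nu')\equiv\varepsilon p^{s'}(\nu-\nu'),\qquad
\omega(\nu)\equiv\omega(\nu')\pmod{(\nu-\nu')p^{s'+1}}.
\end{equation}

Suppose that $g=g_1$, so that $\omega(0)=\omega_0$. Define
$$
\Theta:=T\Big(\frac{\omega}{1-\tau\phi_0\omega}\Big)\quad(d=2),\qquad
\Theta:=\Big(x-\frac{(1+\tau)\omega}{1-\tau x\omega}\Big)^{-1}\quad(d=3).
$$
When $\psi\in\Phi$, formula~\eqref{TS} shows that $\Theta$ is proportional to
$T(1/TS\psi)$ for $d=2$ and equals $1/SS\psi$ for $d=3$. So $\Theta\in\Phi$. At
$(\tau,\omega)=(0,\omega_0)$ we have $\Theta=\phi_0$. There
$\partial\Theta/\partial\tau$ equals $(x+1)(x^4-1)$ for $d=2$ and $x^3(x^2-1)$ for
$d=3$. The images of these polynomials under the powers of $T$ have strictly
increasing degrees modulo $p$. By~\eqref{tau} and continuity,
$\nu\mapsto\Theta-\phi_0$ is a curve of scale $s'<s$, which is impossible.

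Therefore $g=g_0$. Then $b\ge s$ and $s'=1$. The reduction of $\phi_0\omega-\tau$
has order one, and by~\eqref{tau} its value at $x_0$ runs over $p\ZZ_p$. Choose
$\nu$ for which this value is zero, and approximate $\psi$ by elements of $\Phi$.
By Hensel's lemma the corresponding series $\phi_0\omega-\tau$ have zeros tending
to $x_0$. For these elements $\tau\ne0$, so $\omega$ does not vanish at those
zeros. By~\eqref{TS} they are zeros of $TS\psi\in\Phi$.
\end{proof}

\section{Mahler numbers}\label{sec_num}

We now prove Theorem~\ref{th1}. Implied constants may depend on $a$ and $d$.

\subsection{The case $d\ge4$}

As in~\cite{BZ2}, the product of the first $n$ factors of $f_d(a)$ has denominator
$q=|a|^{(d^n-1)/(d-1)}$. It differs from $f_d(a)$ by a non-zero quantity
$O(|a|^{-d^n})=O(q^{-3})$. This gives~\eqref{main}.

\subsection{The cases $d=2$ and $d=3$}

Put $b:=a^{d^2}$. There is a prime $p\ge5$ dividing $b-1$. For $d=2$ take a
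divisor of $a^2+1$, which is at least $5$ and divisible by neither $3$ nor $4$.
For $d=3$ take a divisor of $a^6+a^3+1$, which is odd, larger than $3$ and not
divisible by $9$.

Put $D:=d^{p-1}$. Both $b$ and $D$ lie in $1+p\ZZ_p$ and differ from $1$. So the
map $\nu\mapsto b^{D^\nu}$ on $\ZZ_p$ is $1$-Lipschitz, and its image is open in
$1+p\ZZ_p$. By Theorem~\ref{th2}, some $Q_k$ has a zero $\rho\in1+p\ZZ_p$ with
$\rho^{d-1}=b^{D^{\nu_0}}$ for some $\nu_0\in\ZZ_p$. Clear denominators in
$P_k/Q_k$ to get $P,Q\in\ZZ[x]$. Write $Q(x)=x^\iota Q^*(x^{d-1})$, where
$\iota=1$ if $d=3$ and $k$ is odd, and $\iota=0$ otherwise.

Choose a complex number $z$ with $z^{d-1}=a$, and put
$\Pi_n:=\prod_{j<n}(a^{d^j}-1)$. Then $f_d(a)=zF(z)=z\Pi_nF(z^{d^n})$ and
$|\Pi_n|\ll|z|^{d^n}$. By the parities of $P$ and $Q$, the numbers
$$
q_n:=z^\iota Q(z^{d^n}),\qquad r_n:=z^{\iota+1}\Pi_nP(z^{d^n})
$$
are integers, divisible by $Q^*(a^{d^n})$ and $\Pi_n$ respectively. The series
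$F-P/Q$ has degree $-2k-1$. Hence for large $n$
$$
0<\left|f_d(a)-\frac{r_n}{q_n}\right|\ll|z|^{-2kd^n}\ll q_n^{-2}.
$$

Given $m$, take an integer $\nu\equiv\nu_0\pmod{p^m}$ with $p^m\le\nu<2p^m$, and
put $n:=2+(p-1)\nu$. Then $a^{d^n}=b^{D^\nu}\equiv\rho^{d-1}\pmod{p^m}$, so
$p^m\mid q_n$. Also $p^{n-2}\mid\Pi_n$, so $p^m\mid r_n$. Cancelling $p^m$, we
obtain a fraction $r/q$ with
$$
0<\left|f_d(a)-\frac rq\right|\ll\frac1{p^{2m}q^2},\qquad\log\log q\ll n\ll p^m.
$$
Letting $m$ tend to infinity gives infinitely many solutions of~\eqref{main}.
\qed

\begin{thebibliography}{99}

\bibitem{AMP} J.-P. Allouche, M. Mend\`es France, A. J. van der Poorten,
\emph{An infinite product with bounded partial quotients}, Acta Arith. 59 (1991),
171--182.

\bibitem{Ba} D. Badziahin, \emph{Continued fractions of certain Mahler functions},
arXiv:1702.07457.

\bibitem{BZ1} D. Badziahin, E. Zorin, \emph{Thue--Morse constant is not badly
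approximable}, Int. Math. Res. Not. 2015, no.~19, 9618--9637.

\bibitem{BZ2} D. Badziahin, E. Zorin, \emph{On generalized Thue--Morse functions
and their values}, J. Aust. Math. Soc. 108 (2020), 177--201. We follow the version
arXiv:1509.00297.

\bibitem{BZ3} D. Badziahin, E. Zorin, \emph{On irrationality measure of
Thue--Morse constant}, arXiv:1707.06677.

\bibitem{Bu} Y. Bugeaud, \emph{On the rational approximation to the
Thue--Morse--Mahler numbers}, Ann. Inst. Fourier 61 (2011), 2065--2076.

\bibitem{BHWY} Y. Bugeaud, G.-N. Han, Z.-Y. Wen, J.-Y. Yao, \emph{Hankel
determinants, Pad\'e approximations, and irrationality exponents}, Int. Math. Res.
Not. 2016, no.~5, 1467--1496.

\bibitem{Han} G.-N. Han, \emph{Nonvanishing of the Hankel determinants of Mahler
products}, arXiv:2612.42464.

\bibitem{Ho} M. Hochman, \emph{On self-similar sets with overlaps and inverse
theorems for entropy}, Ann. of Math. 180 (2014), 773--822.

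\bibitem{Po} B. Poonen, \emph{$p$-adic interpolation of iterates}, Bull. Lond.
Math. Soc. 46 (2014), 525--527.

\bibitem{vdP} A. J. van der Poorten, \emph{Formal power series and their continued
fraction expansion}, Lecture Notes in Comput. Sci. 1423, Springer, 1998, 358--371.

\end{thebibliography}

\end{document}
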